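# Special Lagrangian submanifolds near an anticanonical divisor and the boundary of the SYZ moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the special Lagrangian submanifolds which lie close to a smooth anticanonical divisor $D$ in a compact Kähler manifold, in every dimension and for every Kähler form. Those of bounded period accumulate on special Lagrangian cycles of $D$. When the limit is smooth and has multiplicity one, we prove that they are circle bundles over it, and we determine all of them. Conversely, a special Lagrangian submanifold of $D$ is such a limit exactly when the real Chern class of the normal bundle of $D$ vanishes on it. This establishes, over the smooth special Lagrangians of $D$, the boundary behavior conjectured by Auroux.

## 1 Introduction

Mirror symmetry came to geometry from string theory, as a correspondence between the symplectic geometry of one Calabi–Yau manifold and the complex geometry of another. Strominger–Yau–Zaslow [17] proposed a mechanism for it: the mirror should be a moduli space of special Lagrangian tori with flat connections. Special Lagrangians remain hard to construct and to classify, particularly in complex dimension greater than two, where hyperkähler rotation is usually unavailable.

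There is also a mirror symmetry for a manifold $X$ with an anticanonical divisor $D$ (Hori–Vafa [9]). Auroux [2] explained it through special Lagrangian tori in $X\setminus D$, with a superpotential counting the holomorphic discs that they bound. A smooth $D$ is itself Calabi–Yau, and its mirror is expected to be a fiber of the superpotential. To account for this, Auroux conjectured that near the boundary of the moduli space the tori lie close to $D$ and are circle bundles over special Lagrangian tori in $D$ [2, Section 7], [3, Conjecture 5.1].

We prove two theorems about this picture. The first constructs the circle bundles and shows that they fiber a punctured neighborhood of each smooth fiber of $D$ which satisfies a necessary topological condition. The second shows that there are no other special Lagrangians converging with multiplicity one to a smooth submanifold of $D$. It assumes nothing about their topology, their curvature, or the variation of their distance from $D$. Neither theorem requires any symmetry.

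Some parts of the conjectural picture are not addressed. We do not construct a fibration of all of $X\setminus D$. That the submanifolds approach $D$ is a hypothesis for us. When the limit cycle is singular or multiple, we prove only convergence.

Section 2 recalls the background and the conjecture. In Section 3 we prove a monotonicity formula which is uniform up to $D$, and use it to take limits. Section 4 sets up the equation for graphs over a circle bundle. The main results, Theorems 5.1 and 5.2, are stated in Section 5, with applications to disc counts and to the existence of tori. Section 6 contains their proofs.

The closest earlier work is that of Collins–Jacob–Lin [4], who replace the Kähler form of $X$ by the complete Tian–Yau metric. They lift a special Lagrangian of $D$ to a countable sequence of special Lagrangians by mean curvature flow, and they prove the conjecture for that metric in dimension two. With a group action, such lifts come from reduction (Goldstein [6], Gross [7]). Other collapsing problems have been treated by perturbation in Zhang [18] and Picard–Trinca [15], and adiabatic limits of calibrated submanifolds are studied in Li [11].

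## 2 Special Lagrangians and the boundary conjecture

### 2.1 Special Lagrangian submanifolds

Consider a Kähler manifold with Kähler form $\omega$ and a nowhere zero holomorphic volume form $\Omega$. Let $|\Omega|$ be the absolute value of $\Omega$ on an orthonormal basis of a Lagrangian plane. It need not be constant.

A submanifold $M$ of middle dimension is *special Lagrangian* if $\omega|_M=\operatorname{Im}\Omega|_M=0$. Unless it is a local model, it will be compact, connected, embedded and without boundary. We orient it by the form
$$\nu=\operatorname{Re}\Omega|_M=|\Omega|\,\mathrm{vol}_M .$$
A *special Lagrangian cycle* is a closed integral current whose oriented tangent planes are almost everywhere of this kind.

The comass of $\operatorname{Re}\Omega$ is $|\Omega|$, and it is attained exactly on these planes (Harvey–Lawson [8]). So $M$ minimizes weighted volume in its homology class. For each ambient vector field $Z$ we therefore have
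$$\int_M(\operatorname{div}_MZ+Z\log|\Omega|)\,d\nu=0,\qquad H_M=(\nabla\log|\Omega|)^\perp. \tag{1}$$
The operator $\Delta_\nu f=|\Omega|^{-1}\operatorname{div}_M(|\Omega|\nabla^Mf)$ is symmetric for $\nu$. On ambient functions it is given by
$$\Delta_\nu f=\operatorname{tr}_M\nabla^2f+\langle\nabla f,\nabla\log|\Omega|\rangle. \tag{2}$$
We will also use an elementary fact: the orthogonal projection onto a complex $k$-plane has trace $k$ on every Lagrangian plane.

The deformations of $M$ form a smooth family, with the symplectic flux in $H^1(M;\mathbb R)$ as a local coordinate (McLean [13]; see [2, Section 2] for nonconstant $|\Omega|$).

From geometric measure theory we need the Federer–Fleming compactness theorem and Allard's theorem [1], [16]. Write $b_k$ for the volume of the unit $k$-ball. Suppose that a $k$-submanifold has bounded mean curvature, and that its volume in a small ball of radius $s$ about one of its points is at most $(1+\delta)b_ks^k$, with $\delta$ small. Allard's theorem says that in a smaller ball it is a graph with uniform $C^{1,\alpha}$ bounds. We also recall a consequence of the classical monotonicity formula:

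(P) *A nonzero special Lagrangian cycle in flat $\mathbb C^k$ whose mass in every ball of radius $s$ is at most $b_ks^k$, for all $s$, is a plane of multiplicity one.*

### 2.2 Auroux's prediction

Let $(X,\omega)$ be a Kähler manifold of dimension $n=m+1$, compact unless we say otherwise. Let $\Omega$ be a meromorphic $n$-form without zeros, having a simple pole along a smooth hypersurface $D$. Normalize the residue $\Omega_D$ so that the polar part of $\Omega$ is $\Omega_D\wedge dw/(iw)$ for a local equation $w$ of $D$. Put $\psi=|\Omega_D|$.

Suppose that $X\setminus D\to B$ is a special Lagrangian torus fibration. The conjecture [3, Conjecture 5.1] has two clauses. The fibers near $\partial B$ should be contained in a neighborhood of $D$, and the smooth ones should be circle bundles over special Lagrangian tori of $(D,\omega|_D,\Omega_D)$, onto which they accumulate. One then expects the small discs bounded by the circles to give the leading term of the superpotential.

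## 3 Geometry near the divisor

### 3.1 The circle action

By the symplectic neighborhood theorem [12], a neighborhood of $D$ has a Hamiltonian circle action which fixes $D$ and rotates the orthogonal normal lines by complex multiplication. This action need not preserve the metric or $\Omega$. Write its moment map as $\mu=r^2/2$.

About each $y\in D$ there are equivariant Darboux coordinates $(q,p,\xi)$, unitary at $y$ and with uniform bounds, in which
$$\xi=re^{i\varphi},\qquad \omega=\textstyle\sum dp_j\wedge dq_j+d\mu\wedge d\varphi .$$
We call them *adapted coordinates*.

Let $\widetilde X$ be the real oriented blow-up of $X$ along $D$. The forms $dq,dp,dr,r\,d\varphi$ frame the pullback of $T^*X$ to $\widetilde X$. We write $O_\infty(r)$ for $r$ times a smooth function or tensor on $\widetilde X$ in this frame. Such a term has bounded first derivatives for the Kähler metric.

A local equation of $D$ has the form $w=b(q,p)\xi+O(r^2)$ with $b\ne0$. Hence
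$$r\Omega=\Omega_D\wedge(r\,d\varphi-i\,dr)+O_\infty(r),\qquad r|\Omega|=\psi+O_\infty(r). \tag{3}$$
Along $D$ the metric is standard in $\xi$ and the $\xi$-lines are normal to $D$. Hence
$$|\nabla r|=1+O_\infty(r),\quad r\nabla\varphi=J\nabla r+O_\infty(r),\quad \nabla^2\mu=dr^2+(r\,d\varphi)^2+O_\infty(r). \tag{4}$$

**Lemma 3.1.1.** *On a special Lagrangian $M$ near $D$ we have $\Delta_\nu\mu=rF(x,T_xM)$, where $F$ is a fixed smooth function on the bundle of Lagrangian planes over $\widetilde X$.*

*Proof.* Along $D$, the Hessian of $\mu$ is the projection onto a complex line. So the first term of (2) is $1+O_\infty(r)$. By (3) and (4), the second is $-|\nabla r|^2+O_\infty(r)=-1+O_\infty(r)$. ∎

### 3.2 Monotonicity in tubes

The mean curvature of $M$ can be as large as $1/r$, so the usual monotonicity formula is not uniform near $D$. We replace balls by tubes around a transverse complex curve.

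Choose holomorphic coordinates $(z',w)$ centered at $y\in D$ and unitary there, with $D=\{w=0\}$. Substitute
$$z'=A(\zeta)z,\qquad w=\zeta+a(\zeta)\cdot z,\qquad A(0)=I,\quad a(0)=0 .$$
Here $A$ and $a$ are smooth, and are chosen so that the real coordinate fields of $z$ form an orthonormal frame of the normal bundle of the curve $\{z=0\}$. Put $\rho=\rho_y=|z|$, and let $Z$ be the Euler field of $z$. Uniformly in $y$,
$$Z=\rho\nabla\rho+O(\rho^2),\qquad \operatorname{div}_MZ=m+O(\rho),\qquad Z\log|\Omega|=O(\rho). \tag{5}$$
The second formula holds because, along the curve, $\nabla Z$ is the projection onto a complex $m$-plane. The third holds because $Zw=O(\rho|w|)$.

**Proposition 3.2.1.** *There are $s_0,C>0$ with the following property. Let $M\subset\{r\le s_0\}$ be special Lagrangian. Let $u\ge0$ be a Lipschitz function on $M$ with $|\nabla^Mu|\le K$ and $\Delta_\nu u\ge-K$ weakly. Then for $0<s<t\le s_0$,*
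$$s^{-m}\int_{\rho<s}u\,d\nu\le e^{Ct}\,t^{-m}\int_{\rho<t}(u+CKt^2)\,d\nu. \tag{6}$$

*Proof.* We follow the mean value argument of Michael–Simon [14]. Let $\chi$ be a nonincreasing cutoff, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Set
$$I(s)=\int u\,\chi(\rho/s)\,d\nu,\qquad \Phi(\rho)=\int_\rho^\infty\tau\chi(\tau/s)\,d\tau .$$
Since $\chi(\rho/s)\rho\nabla\rho=-\nabla\Phi$ and $0\le\Phi\le s^2$, integration by parts and (5) give
$$\int\chi(\rho/s)\langle Z,\nabla^Mu\rangle\,d\nu\ge-CKs^2\,\nu(\rho<s).$$
Now apply (1) to $u\chi(\rho/s)Z$. As $\langle Z^\top,\nabla\rho\rangle\le\rho(1+C\rho)$, we obtain
$$(1+Cs)\,sI'\ge(m-Cs)I-CKs^2\,\nu(\rho<s).$$
With a larger $C$, this gives $(e^{Cs}s^{-m}I)'\ge-CKs^{1-m}\nu(\rho<s)$.

Integrate, and let $\chi$ increase to the indicator of $[0,1)$. For $u=1$ and $K=0$ this is (6). That case gives $\nu(\rho<s)\le Cs^mt^{-m}\nu(\rho<t)$, and inserting this bound proves the general case. ∎

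**Corollary 3.2.2.** *If $x\in M$ and $y$ is the nearest point of $D$, then $\nu(\rho_y<s)\ge cs^m$ for $2r(x)\le s\le s_0$, with $c>0$ uniform.*

*Proof.* On the ball of radius $r(x)/2$ about $x$ we have $|H_M|\le C/r(x)$. By ordinary monotonicity, $M$ has volume at least $c\,r(x)^n$ there, and so $\nu$-measure at least $c\,r(x)^m$. The ball lies in $\{\rho_y<2r(x)\}$, and (6) applies. ∎

### 3.3 Collapsed limits

**Proposition 3.3.1.** *Let $M_i\subset X\setminus D$ be special Lagrangian, with $\nu_i(M_i)$ bounded and $\sigma_i=\max_{M_i}r\to0$. Then*
$$\int|\nabla^{M_i}r|^2\,d\nu_i\to0. \tag{7}$$
*Along a subsequence, $\nu_i\to2\pi\psi\|S\|$ for a nonzero special Lagrangian cycle $S$ in $D$, and $M_i\to\operatorname{supp}S$ in the Hausdorff distance.*

*Proof.* Let $\chi\ge0$ be a smooth cutoff. Multiply Lemma 3.1.1 by $\chi\log r$ and integrate by parts:
$$\int\chi|\nabla^{M_i}r|^2d\nu_i\le C\int_{\operatorname{supp}\chi}r|\log r|\,d\nu_i .$$
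This proves (7).

In adapted coordinates let $\mathrm{pr}(q,p,\xi)=(q,p)$, and define closed currents on $D$ by
$$S_i(\alpha)=\frac1{2\pi}\int_{M_i}\mathrm{pr}^*\alpha\wedge d\varphi .$$
Their masses are bounded, so we may assume that $S_i\to S$ and $\nu_i\to\nu_\infty$. A change of coordinates changes $d\varphi$ by a bounded form and $\mathrm{pr}^*\alpha\wedge d\varphi$ by a term of size $O(1+|\nabla^{M_i}r|/r)$ on $M_i$. Since $\mathrm{vol}(M_i)=O(\sigma_i)$, formula (7) shows that $S$ is globally defined.

The current $S_i$ is the average over $t$ of the projections of the slices $M_i\cap\{\varphi=t\}$. Their average mass is bounded, so we can select regular slices of bounded mass. Any two slices bound a part of $M_i$, of volume $O(\sigma_i)$. The selected projections therefore also converge to $S$, which is integral by the Federer–Fleming theorem.

As $M_i$ is Lagrangian, the normal component of $J\nabla r$ has length $|\nabla^{M_i}r|$. Where this is small, (3) shows that $TM_i$ is close to $P\oplus\mathbb R\,\partial_\varphi$ for a special Lagrangian plane $P\subset TD$. By (7), this holds outside a set of measure tending to zero. Consequently
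$$2\pi S(\chi\operatorname{Re}\Omega_D)=\int\chi\,d\nu_\infty,\qquad 2\pi\psi\|S\|\le\nu_\infty .$$
The calibration inequality forces equality, so $S$ is special Lagrangian. Corollary 3.2.2 shows that every limit point of the $M_i$ lies in $\operatorname{supp}S$. In particular $S\neq0$. ∎

**Remark 3.3.2.** This proof is local, and it allows the ambient structures to vary in a smoothly convergent sequence. We may thus dilate adapted coordinates at $y_i\to y$ by $s_i^{-1}$, where $s_i\to0$ and $\sigma_i/s_i\to0$, replacing $(\omega,\Omega)$ by $(s_i^{-2}\omega,s_i^{-m}\Omega)$. Local mass bounds follow from (6). The conclusions then hold on compact sets, with $S$ in flat $\mathbb C^m$ and constant weight $\psi(y)$.

## 4 Graphs over the circle bundle

### 4.1 The equation

Let $L\subset D$ be special Lagrangian, and let $\widehat L$ be the unit circle bundle of $N_{D/X}|_L$. In this section we assume that
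$$c_1(N_{D/X})|_L=0\quad\text{in }H^2(L;\mathbb R). \tag{$*$}$$

**Example 4.1.1.** Condition $(*)$ is automatic if $[\omega]$ is a multiple of $c_1(X)$, but it can fail in general. Let $E=\mathbb C/\mathbb Z[i]$, and let $A$ be the pullback to $E\times E$ of a line bundle of degree one on the first factor. Take $X=\mathbb P(\mathcal O\oplus A)$, with $D$ the union of the two sections. Choose $\omega$ to restrict to the standard flat form on the section with normal bundle $A$. The torus $\{z_2=\bar z_1\}$ in that section is special Lagrangian for a suitable phase of $\Omega$, and $A$ has degree $\pm1$ on it.

By $(*)$, the bundle $N_{D/X}|_L$ has a flat unitary connection. Then $d\varphi$ is a global closed form on $\widehat L$, and
$$H^1(\widehat L;\mathbb R)=H^1(L;\mathbb R)\oplus\mathbb R[d\varphi].$$
The neighborhood theorems [12] identify a neighborhood $U$ of $L$ in $X$ with a neighborhood of $L$ in the flat line bundle over $T^*L$. Formulas (3) and (4) hold in this model. The set $U\setminus D$ becomes an open subset of $T^*\widehat L$, with fiber coordinates $(p,\mu)$.

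McLean's deformations $L_h$ of $L$ are the graphs of closed forms $p_h$, where $[p_h]=h\in H^1(L;\mathbb R)$ and $p_0=0$. We consider the Lagrangian graphs of the forms
$$p_h+\tfrac12\varepsilon^2d\varphi+df,\qquad f:\widehat L\to\mathbb R. \tag{8}$$
A subscript $L$ will denote horizontal differentiation. Put
$$j_\varepsilon f=\big(d_Lf,\ \varepsilon^{-2}f_\varphi,\ \nabla_L^2f,\ \varepsilon^{-1}d_Lf_\varphi,\ \varepsilon^{-2}f_{\varphi\varphi}\big),$$
$$P_\varepsilon f=\operatorname{div}_L(\psi\nabla_Lf)+\varepsilon^{-2}\psi f_{\varphi\varphi}.$$

**Lemma 4.1.2.** *For small $\varepsilon$, $h$ and $j_\varepsilon f$, the pullback of $\operatorname{Im}\Omega$ by (8) is*
$$\big(-P_\varepsilon f+Q(\varepsilon,h,x,j_\varepsilon f)\big)\,\mathrm{vol}_L\wedge d\varphi .$$
*The function $Q$ is smooth up to $\varepsilon=0$ and satisfies*
$$Q(0,h,x,0)=0,\qquad \partial_jQ(0,0,x,0)=0. \tag{9}$$
*Moreover, $Q(\varepsilon,h,x,j_\varepsilon f)$ has integral zero over $\widehat L$.*

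*Proof.* On the graph, $r=\varepsilon\kappa$ with $\kappa=(1+2\varepsilon^{-2}f_\varphi)^{1/2}$. Take an oriented horizontal orthonormal frame $e_1,\dots,e_m$, and let $e_n=\varepsilon^{-1}\partial_\varphi$. Then
$$dp(e_k)=\nabla_{e_k}(p_h+d_Lf),\qquad dp(e_n)=\varepsilon^{-1}d_Lf_\varphi,$$
$$dr(e_k)=\frac{e_kf_\varphi}{\varepsilon\kappa},\qquad dr(e_n)=\frac{f_{\varphi\varphi}}{\varepsilon^2\kappa},\qquad r\,d\varphi(e_n)=\kappa .$$
The required coefficient is $\kappa^{-1}\operatorname{Im}(r\Omega)(e_1,\dots,e_n)$. By (3) it is a smooth function of $(\varepsilon,h,x,j_\varepsilon f)$.

At $\varepsilon=0$ this function is computed from $\operatorname{Im}\Omega_D\wedge r\,d\varphi-\operatorname{Re}\Omega_D\wedge dr$. It vanishes at $j=0$, since $L_h$ is special Lagrangian. At $h=0$, McLean's formula gives $-\operatorname{div}_L(\psi\nabla_Lf)$ as the linear part of the first term. The second term contributes $-\psi\varepsilon^{-2}f_{\varphi\varphi}$. This proves (9).

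The graph is isotopic in $U\setminus D$ to $\{p=0,\ r=t\}$. Letting $t\to0$, we see that its $\operatorname{Im}\Omega$-period is $2\pi\int_L\operatorname{Im}\Omega_D=0$. As $P_\varepsilon f$ also has integral zero, so does $Q$. ∎

### 4.2 The linear estimate

We use Sobolev spaces $H^s$ for a fixed metric on $\widehat L$, independent of $\varepsilon$. Let $H^s_0$ be the subspace of functions of integral zero.

**Lemma 4.2.1.** *For each integer $s\ge0$, the operators $G_\varepsilon=j_\varepsilon P_\varepsilon^{-1}:H^s_0\to H^s$ and $\varepsilon\partial_\varepsilon G_\varepsilon$ are bounded uniformly for $0<\varepsilon\le1$.*

*Proof.* The operators $-\psi^{-1}\operatorname{div}_L(\psi\nabla_L)$ and $-\partial_\varphi^2$ commute. They are symmetric for the measure $\psi\,\mathrm{vol}_L\,d\varphi$, and their sum is elliptic. Choose a joint eigenbasis, with eigenvalues $\lambda\ge0$ and $k^2$, where $k\in\mathbb Z$.

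In this basis the $H^s$ norm is equivalent to the one with weights $(1+\lambda+k^2)^{s/2}$. The operator $-\psi^{-1}P_\varepsilon$ acts by $\lambda+k^2/\varepsilon^2$. On every nonconstant mode,
$$(1+\lambda+k^2)+\frac{|k|}{\varepsilon}(1+\lambda+k^2)^{1/2}+\frac{|k|+k^2}{\varepsilon^2}\le C\Big(\lambda+\frac{k^2}{\varepsilon^2}\Big).$$
This bounds all five components of $G_\varepsilon$.

Both $\varepsilon\partial_\varepsilon j_\varepsilon$ and $\varepsilon\partial_\varepsilon P_\varepsilon$ are linear expressions in $j_\varepsilon$ with coefficients independent of $\varepsilon$. Differentiating $j_\varepsilon P_\varepsilon^{-1}$ gives the second bound. ∎

## 5 Main results

We say that the $L_h$ *fiber a neighborhood of $L$* if $(h,q)\mapsto p_h(q)$ has invertible differential along $h=0$. This is the case when $L$ is a regular fiber of a special Lagrangian torus fibration of $D$.

**Theorem 5.1.** *Let $L\subset D$ be special Lagrangian and satisfy $(*)$. Here $X$ need not be compact. There are $\delta,C>0$ and a smooth family of special Lagrangians*
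$$L_{h,\varepsilon}\subset X\setminus D,\qquad |h|<\delta,\quad 0<\varepsilon<\delta,$$
*each a graph (8) with $|j_\varepsilon f|\le C\varepsilon$. In particular, $L_{h,\varepsilon}$ is a circle bundle over $L$, its circles bound discs of area $\pi\varepsilon^2$, and it converges to $L_h$ as $\varepsilon\to0$.*

*If the $L_h$ fiber a neighborhood of $L$ in $D$, then the $L_{h,\varepsilon}$ fiber an open set containing $U'\setminus D$, for a neighborhood $U'$ of $L$ in $X$.*

**Theorem 5.2.** *Let $M_i\subset X\setminus D$ be special Lagrangians with $\int_{M_i}\operatorname{Re}\Omega$ bounded and $\max_{M_i}\operatorname{dist}(\cdot,D)\to0$. Pass to a subsequence which converges to a special Lagrangian cycle $S$ in $D$, as in Proposition 3.3.1.*

*If $S$ is a smooth submanifold $L$ with multiplicity one, then $L$ satisfies $(*)$, and for all large $i$*
$$M_i=L_{h_i,\varepsilon_i},\qquad (h_i,\varepsilon_i)\to0 .$$

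Both theorems are proved in Section 6. We first draw some consequences.

The parameters $(h,\varepsilon^2/2)$ are flux coordinates, so the $L_{h,\varepsilon}$ form an open subset of the moduli space of $X\setminus D$. By Theorem 5.2, this subset contains the tail of every sequence converging to $L$ with multiplicity one. Adding the face $\varepsilon=0$ therefore attaches the part of the moduli space of $D$ satisfying $(*)$ as a boundary, which is a hyperplane in the symplectic affine coordinates.

**Corollary 5.3.** *Every sequence of smooth fibers of a special Lagrangian torus fibration of $X\setminus D$ which approaches $D$ uniformly has a subsequence converging to a special Lagrangian cycle in $D$. If this cycle is a smooth submanifold $L$ with multiplicity one, then $L$ is a homotopy torus, and the fibers in the subsequence are eventually circle bundles over $L$.*

*Proof.* The fibers are homologous and so have equal periods. Hence Theorem 5.2 applies. The circle has infinite order in $\pi_1(\widehat L)$, because $d\varphi$ is closed. As $\widehat L$ is a torus, the homotopy sequence shows that the closed manifold $L$ is aspherical with abelian fundamental group. ∎

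Let $\beta$ be the class of the small discs bounded by the circles. It has Maslov index two.

**Corollary 5.4.** *There is $c>0$ such that, for small $(h,\varepsilon)$, every nonconstant holomorphic disc on $L_{h,\varepsilon}$ of area less than $c$ represents a positive multiple of $\beta$. The discs of class $\beta$ are regular, and each point of $L_{h,\varepsilon}$ lies on the boundary of exactly one of them.*

Thus $\beta$ contributes to the superpotential with coefficient $\pm1$, and every other class of Maslov index two with a holomorphic representative has area at least $c$.

*Proof.* By monotonicity, a disc of small area stays in the tubular neighborhood $U$. The Thom isomorphism gives $H_2(U,L_{h,\varepsilon})=\mathbb Z\beta$. This proves the first assertion.

Take any sequence $(h_i,\varepsilon_i)\to0$ and points $x_i\in L_{h_i,\varepsilon_i}$. Dilate by $\varepsilon_i^{-1}$ about the nearest points of $D$. A subsequence of the Lagrangians converges locally in $C^1$ to $\mathbb R^m\times S^1\subset\mathbb C^m\times\mathbb C$, and then smoothly by elliptic regularity. So the dilated pairs have uniformly bounded geometry.

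Discs of class $\beta$ through $x_i$ now have area $\pi$, and hence bounded diameter. Since $\pi$ is the least positive area in the limit, Gromov compactness [5] gives convergence without bubbling to the unique disc $\{\mathrm{pt}\}\times\{|\xi|\le1\}$ through the limit point.

The Riemann–Hilbert bundle of this disc has complex double $\mathcal O^{\oplus m}\oplus\mathcal O(2)$. Its $H^1$ therefore vanishes (Katz–Liu [10, Section 3.4]). So the model discs are regular, and their boundary evaluation map is a diffeomorphism onto $\mathbb R^m\times S^1$. The implicit function theorem gives existence, regularity and uniqueness through $x_i$ for large $i$. ∎

**Corollary 5.5.** *Let $\omega$ be any Kähler form near $0\in\mathbb C^n$, and let $\Omega$ be a holomorphic unit times $d\log z_1\wedge\dots\wedge d\log z_n$. For a suitable constant phase, every neighborhood of $0$ contains an open set fibered by special Lagrangian tori.*

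This applies to every Kähler manifold with a normal crossing anticanonical divisor having a zero-dimensional stratum.

*Proof.* Choose the phase so that the iterated residue at $0$ is positive. Put
$$X_k=\{z_{k+1}=\dots=z_n=0,\ z_1\cdots z_{k-1}\ne0\},$$
and equip it with the iterated residue of $\Omega$. Its polar divisor $\{z_k=0\}$ is smooth and has trivial normal bundle. Start from the point $0$ and apply Theorem 5.1 successively in $X_1,\dots,X_n$. At the $k$th step we obtain a $k$-torus whose deformations fiber a neighborhood of it. ∎

## 6 Final arguments

### 6.1 Outline

Theorem 5.1 follows from the estimates of Section 4. For Theorem 5.2 we must first show that $M_i$ is a graph over $\widehat L$. Allard's theorem cannot be applied at a fixed scale, since one dimension collapses.

We instead use the fact that homologous circles on a Lagrangian have equal action. At an intermediate scale this makes $\mu$ nearly constant in the mean, and (6) carries that information down to the scale of the circles. We then show that the slices $\{\varphi=t\}$ have bounded mean curvature, and apply Allard's theorem to them.

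### 6.2 The circle bundles

*Proof of Theorem 5.1.* Fix an integer $s>n/2+1$. With $g=P_\varepsilon f$, the special Lagrangian equation is
$$g=Q(\varepsilon,h,x,G_\varepsilon g),\qquad g\in H^s_0 .$$
The right side lies in $H^s_0$ by Lemma 4.1.2. Composition with $Q$ is a smooth operation on a small ball of $H^s$. By (9),
$$\|Q(\varepsilon,h,\cdot,0)\|_s\le C\varepsilon,\qquad \|D_jQ\|\le C(\varepsilon+|h|+\|j\|_s).$$
Lemma 4.2.1 shows that the right side is a contraction of a fixed small ball, for small $\varepsilon$ and $h$. The fixed point depends smoothly on $(h,\varepsilon)$, and $j=G_\varepsilon g$ satisfies $\|j\|_s\le C\varepsilon$. The graph is of class $C^2$ and satisfies (1), so it is smooth.

Differentiate the fixed point equation. We have $\|\partial_hQ\|_s=O(\varepsilon)$ by (9), and $\|(\partial_\varepsilon G_\varepsilon)g\|_s=O(1)$ by Lemma 4.2.1. Therefore
$$\|\partial_hj\|_s\le C\varepsilon,\qquad \|\partial_\varepsilon j\|_s\le C .$$

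Suppose now that $A_q=\partial_hp_h(q)|_{h=0}$ is invertible for every $q$. For $x\in\widehat L$ over $q$, record the point of $L_{h,\varepsilon}$ above $x$ by
$$F_x(h,\varepsilon)=(A_q^{-1}p,\ r).$$
Extend $F_x$ continuously to $-\delta<\varepsilon\le0$ by $(A_q^{-1}p_h(q),\varepsilon)$. Away from $\varepsilon=0$ its differential is
$$\begin{pmatrix}I+O(\delta)&O(1)\\O(\delta)&1+O(\delta)\end{pmatrix}.$$
Use the norm $|h|+\Lambda|\varepsilon|$, choosing first $\Lambda$ large and then $\delta$ small. Then $F_x-\mathrm{id}$ has Lipschitz constant at most $1/2$. So $F_x$ is injective, and its image contains a neighborhood of the origin independent of $x$. It preserves the sign of the last coordinate and is a local diffeomorphism for $\varepsilon>0$. This is the fibration statement. ∎

### 6.3 The radius of a collapsing submanifold

From now on, $M_i$ and $L$ are as in Theorem 5.2, and $\sigma_i=\max_{M_i}r$. We do not yet assume $(*)$.

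Apply (6) with $u=1$, let $i\to\infty$, and then let $t\to0$. Since $\nu_i\to2\pi\psi\,\mathrm{vol}_L$, we find that
$$\limsup_i\ s_i^{-m}\,\nu_i(\rho_{y_i}<s_i)\le2\pi\psi(y)\,b_m \tag{10}$$
whenever $s_i\to0$ and $y_i\to y\in L$.

**Lemma 6.3.1.** *Let $x_i\in M_i$ satisfy $r(x_i)\ge\sigma_i/2$, and let $y_i$ be the nearest point of $D$. After dilation by $\sigma_i^{-1}$ about $y_i$, a subsequence of the $M_i$ converges to $P\times\{|\xi|=b\}$, where $P$ is a special Lagrangian plane and $1/2\le b\le1$. The convergence is smooth and of multiplicity one on compact subsets of $\mathbb C^m\times\mathbb C^*$.*

*Proof.* We may assume that $y_i\to y$ and, after scaling $\Omega$, that $\psi(y)=1$.

*Step 1: the intermediate scale.* Put $R_i=\sigma_i^{3/4}$ and dilate by $R_i^{-1}$. Remark 3.3.2 gives a limit cycle through the origin. By (10) and (P), it is a plane of multiplicity one. A unitary change of $(q,p)$ makes this plane $\{p=0\}$.

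Let $W_i=M_i\cap\{|q|<1,\ |p|<1\}$. The supports converge, so for large $i$ the map $q$ is proper from $W_i$ to the unit ball. Its regular fibers $\Gamma_q$ are finite unions of circles, all homologous in $W_i$.

The forms $d\varphi$ and $p\,dq+\mu\,d\varphi$ are closed on $W_i$. So the winding number of $\Gamma_q$, and the number
$$a_i=\frac1{2\pi}\int_{\Gamma_q}\mu\,d\varphi,$$
are independent of $q$. We measure $\mu$ and $a_i$ in the original units. The winding number is an integer tending to the multiplicity of the plane, so it equals one.

We have $|dq\wedge d\varphi|\le(1+o(1))\nu_i$ and $\nu_i(W_i)\to2\pi b_m$. On the other hand, $\int_{\Gamma_q}|d\varphi|\ge2\pi$ for each regular $q$. By the coarea formula, $\nu_i-|dq\wedge d\varphi|$ tends to zero in total variation on $W_i$. Using (7) as well, the nonnegative functions
$$\int_{\Gamma_q}|d\varphi|-2\pi,\qquad \int_{\Gamma_q}|d\log r|$$
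tend to zero in $L^1(dq)$.

Outside a set of $q$ of measure $o(1)$, both functions are $o(1)$. For such $q$, exactly one circle of $\Gamma_q$ has nonzero winding number, and $\mu$ varies by $o(\sigma_i^2)$ on it. The other circles carry only $o(1)$ of $|d\varphi|$. Since $\mu\le\sigma_i^2/2$ everywhere, it follows that $\mu=a_i+o(\sigma_i^2)$ on the winding circle.

Thus the functions $u_i=\sigma_i^{-2}|\mu-a_i|$ are bounded and tend to zero in $L^1(W_i,\nu_i)$. Before dilation, this says that
$$R_i^{-m}\int_{\rho_{y_i}<R_i/2}u_i\,d\nu_i\to0 .$$

*Step 2: the scale of the circles.* By Lemma 3.1.1, $u_i$ satisfies the hypotheses of Proposition 3.2.1 with $K=C/\sigma_i$. Our choice of $R_i$ makes $KR_i^2\to0$. Hence for every fixed $\Lambda$,
$$\sigma_i^{-m}\int_{\rho_{y_i}<\Lambda\sigma_i}u_i\,d\nu_i\to0. \tag{11}$$

Now dilate by $\sigma_i^{-1}$. By (10), a subsequence converges to a closed integral current $T$ in $\mathbb C^m\times\mathbb C^*$. As the $M_i$ are calibrated, $T$ is special Lagrangian and the mass measures converge. The mean curvatures are locally bounded, so the supports converge too. By (11), $T$ is supported in a hypersurface $\{|\xi|=b\}$, and the points $x_i$ show that $1/2\le b\le1$.

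A Lagrangian plane tangent to this hypersurface contains $\partial_\varphi$. As $T$ is closed, it is rotation invariant. So $T=T'\times\{|\xi|=b\}$ for a nonzero special Lagrangian cycle $T'$ in $\mathbb C^m$. Its weighted mass measure is $\|T'\|\times d\varphi$. By (10) and (P), $T'$ is a plane of multiplicity one. Allard's theorem and elliptic regularity give smooth convergence. ∎

**Lemma 6.3.2.** *We have $r=(1+o(1))\sigma_i$ uniformly on $M_i$. Moreover, $|\nabla^{M_i}r|\le C\sigma_i$, and the intrinsic Hessian of $r$ on $M_i$ is bounded.*

*Proof.* By Lemma 6.3.1, for large $i$ every point $x$ of $M_i\cap\{r\ge\sigma_i/2\}$ lies on a small, nearly round circle of $M_i$. This circle bounds a small disc of area $(1+o(1))\pi r(x)^2$. The area is locally constant in $x$, since $M_i$ is Lagrangian.

On a component of $M_i\cap\{r\ge\sigma_i/2\}$ containing a maximum of $r$, we thus have $r=(1+o(1))\sigma_i$. This component is open and closed in $M_i$, so it is all of $M_i$.

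Dilate by $\sigma_i^{-1}$ and put $v_i=\mu/\sigma_i^2$. Every pointed sequence of the $M_i$ now subconverges smoothly to some $P\times S^1$. In the dilated metric, Lemma 3.1.1 says that $\Delta_\nu v_i=O(\sigma_i)$ in every $C^k$ norm.

We claim that $K_i=\max|\nabla v_i|$ is $O(\sigma_i)$. If not, pass to a subsequence with $K_i/\sigma_i\to\infty$, and choose points $x_i$ where the maximum is attained. By Schauder estimates, $(v_i-v_i(x_i))/K_i$ subconverges to a harmonic function $v$ on $P\times S^1$. It has $|\nabla v|\le1$, with equality at one point.

The nonzero Fourier modes of $v$ satisfy $\Delta_Pv_k=k^2v_k$ and have at most linear growth, so they vanish. Thus $v$ is independent of $\varphi$. Choose adapted coordinates with $P=\{p=0\}$. As before, the integrals of $d\varphi$ and $v_i\,d\varphi$ over the circles $\{q=\mathrm{const}\}$ do not depend on $q$. So $v$ is constant, a contradiction.

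Schauder estimates now give $|\nabla v_i|+|\nabla^2v_i|\le C\sigma_i$. Undoing the dilation proves the lemma. ∎

### 6.4 The tangent planes

**Lemma 6.4.1.** *If $x_i\in M_i$ converges to $y\in L$, then the angle between $T_{x_i}M_i$ and $T_yL\oplus\mathbb R\,\partial_\varphi$ tends to zero.*

*Proof.* Work in adapted coordinates at $y$. By Lemmas 6.3.1 and 6.3.2, each slice $\Sigma=M_i\cap\{\varphi=t\}$ is a smooth $m$-manifold, and the second fundamental form of $M_i$ is $O(1/\sigma_i)$. We show that the mean curvature of $\Sigma$ in $X$ is bounded.

Let $e=J\nabla r$, and let $\mathbf n$ be the unit normal to $\Sigma$ in $M_i$ in the direction of increasing $\varphi$. The component of $e$ normal to $M_i$ is $J\nabla^{M_i}r$. By Lemma 6.3.2 it is $O(\sigma_i)$ and has bounded derivative along $M_i$. Since $\mathbf n$ is the normalized tangential part of $r\nabla\varphi$, formula (4) gives
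$$\mathbf n-e=O(\sigma_i),\qquad \nabla(\mathbf n-e)=O(1)\quad\text{along }M_i .$$
Also by (4),
$$\nabla_Ye=-r^{-1}\langle Y,e\rangle\nabla r+O(|Y|).$$
Hence $\operatorname{div}_\Sigma\mathbf n=O(1)$ and $(\nabla_{\mathbf n}\mathbf n)^\perp=-r^{-1}(\nabla r)^\perp+O(1)$. By (1) and (3), $H_{M_i}$ has the same leading term. The two terms of order $1/r$ cancel in
$$H_\Sigma=H_{M_i}-(\nabla_{\mathbf n}\mathbf n)^\perp-(\operatorname{div}_\Sigma\mathbf n)\,\mathbf n ,$$
and so $H_\Sigma=O(1)$.

Fix a small ball $V$ about $y$. By the coarea formula and the convergence of $\nu_i$, we can choose slices $\Sigma_i$ with
$$\mathrm{vol}(\Sigma_i\cap V)\le\mathrm{vol}(L\cap V)+o(1).$$
The small circle through $x_i$ meets $\Sigma_i$ at a point $x_i'\to y$. Allard's theorem applies to $\Sigma_i$. Since all limit points lie in $L$, it gives $T_{x_i'}\Sigma_i\to T_yL$. So the plane $P$ of Lemma 6.3.1 at $x_i$ is $T_yL$. ∎

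### 6.5 Conclusion

*Proof of Theorem 5.2.* By Lemma 6.4.1, the projection of a punctured tubular neighborhood of $L$ onto $\widehat L$ restricts to a local diffeomorphism $M_i\to\widehat L$, and so to a covering. If its degree is $d$, then
$$\nu_i(M_i)=(1+o(1))\,2\pi d\int_L\psi\,\mathrm{vol}_L .$$
Hence $d=1$ for large $i$, and $M_i\cong\widehat L$.

The neighborhood retracts onto the Lagrangian $L$, so $\omega$ has a primitive there. This primitive is closed on $M_i$, and its integral over a circle fiber is $(1+o(1))\pi\sigma_i^2\ne0$. The fiber is therefore nonzero in $H_1(\widehat L;\mathbb R)$. By the Gysin sequence, $(*)$ holds.

We can now use the model of Section 4. In it, $M_i$ is the graph of a closed form on $\widehat L$ which tends uniformly to zero and has positive period on the fiber. Write this form as in (8), with data $h_i,\varepsilon_i,f_i$. Then $h_i\to0$, and Lemma 6.3.2 gives $r/\varepsilon_i\to1$ uniformly. So the first two components of $j_{\varepsilon_i}f_i$ tend to zero. The other three tend to zero by Lemma 6.4.1 and the formulas for $dp$ and $dr$ in the proof of Lemma 4.1.2.

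Let $f_i'$ be the function defining $L_{h_i,\varepsilon_i}$. Both $f_i$ and $f_i'$ solve $P_{\varepsilon_i}f=Q(\varepsilon_i,h_i,x,j_{\varepsilon_i}f)$. Apply Lemma 4.2.1 with $s=0$, and then (9):
$$\|j_{\varepsilon_i}(f_i-f_i')\|_{L^2}\le C\|P_{\varepsilon_i}(f_i-f_i')\|_{L^2}\le o(1)\,\|j_{\varepsilon_i}(f_i-f_i')\|_{L^2}.$$
For large $i$ it follows that $df_i=df_i'$, and so $M_i=L_{h_i,\varepsilon_i}$. ∎
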